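\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\bL}{\mathbf L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Observability of rectangular plates with clamped sides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interior control of a rectangular plate whose sides are clamped or hinged. We prove that the plate is exactly controllable in any positive time from every open set that meets the oblique billiard trajectories joining a doubly clamped corner to another corner. The same sets give exponential stabilization. In particular, Haraux's theorem on control from a strip holds for the fully clamped plate, and Jaffard's theorem on control from an arbitrary open set holds whenever no two clamped sides are adjacent.

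We also show that a quantum limit of the plate either has full support or is carried by finitely many of these trajectories. We do not decide whether the second case occurs, nor whether every open set controls the fully clamped plate. The proofs transplant high frequency vibrations to a torus, where they solve a Schr\"odinger equation with sources at the corners.
\end{abstract}

\tableofcontents

\part{The plate equation}

\section{Control of plates: a survey of known results}

Let $\Omega\subset\R^2$ be a bounded domain. We consider the equation
\begin{equation}\label{eq:plate}
\partial_t^2w+\Delta^2w=0\quad\text{in }\R\times\Omega,
\qquad (w,\partial_tw)|_{t=0}=(w_0,w_1).
\end{equation}
A part of the boundary is \emph{hinged} if $w=\Delta w=0$ there, and \emph{clamped} if $w=\partial_\nu w=0$ there. The energy $E(w)=\frac12(\|\Delta w\|_{L^2}^2+\|\partial_tw\|_{L^2}^2)$ is conserved. The plate is \emph{observable} from an open set $\omega\subset\Omega$ in time $T$ if all solutions of finite energy satisfy
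\begin{equation}\label{eq:obs}
E(w)\le C\int_0^T\|\partial_tw(t)\|_{L^2(\omega)}^2\,dt .
\end{equation}
This is equivalent to exact controllability by a force acting in $\omega$ \cite{Lions}, and it implies exponential decay under a damping acting in $\omega$ \cite{HarStab}.

\medskip
For a hinged plate, the operator is the square of the Dirichlet Laplacian, and \eqref{eq:plate} splits into two Schr\"odinger equations. In smooth domains, Lebeau \cite{Leb} obtained controllability under the geometric control condition, which asks that every ray meet the control region. In a rectangle much less is needed. Haraux \cite{Har} proved \eqref{eq:obs} for any strip parallel to a side. Jaffard \cite{Jaf} proved it for any nonempty open set, and Komornik \cite{Kom} extended this to all dimensions. Microlocal proofs were later given by Burq and Zworski \cite{BZ04,BZ12}, Maci\`a \cite{Mac}, and Anantharaman and Maci\`a \cite{AM}. All these arguments for the rectangle rest on separation of variables or on reflection to a torus.

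\medskip
For a clamped plate there is no such splitting, the variables do not separate, and reflection does not preserve the equation. The published proofs of \eqref{eq:obs} known to us require conditions of multiplier type; see \cite{Lions,Ala} and the recent paper \cite{EIMO}. For an arbitrary damping region in a smooth domain, Le Rousseau and Robbiano \cite{LRR} obtained logarithmic decay. Le Rousseau and Zongo \cite{LRZ} extended this to general boundary conditions. The gap between the hinged and clamped theories is discussed in \cite[Section 1.1]{LRZ}. Loyola \cite[Section 1.1]{Loy} lists the passage to clamped conditions as an open problem, and notes that the difficulty is already present for linear observability.

\medskip
We address here the basic case of this problem: do the theorems of Haraux and Jaffard hold when sides of the rectangle are clamped? The answer is yes for Haraux's theorem. For Jaffard's theorem, it is yes when no two clamped sides are adjacent. In the remaining cases we need $\omega$ to meet an explicit family of billiard trajectories, all but finitely many of which it meets automatically.

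\section{Statement of the results}

\subsection{Rectangular plates and their diagonals}

From now on $\Omega=(0,a_1)\times(0,a_2)$, and each side is either clamped or hinged. Let $\mathcal V$ be the space of $u\in H^2\cap H^1_0(\Omega)$ with $\partial_\nu u=0$ on the clamped sides. Let $A$ be the positive selfadjoint operator associated with the form $\|\Delta u\|^2_{L^2}$ on $\mathcal V$, and set $L=A^{1/2}$. Then $A$ has compact resolvent, and
\[
D(A)=\{u\in H^4(\Omega)\cap\mathcal V:\ \Delta u=0\text{ on the hinged sides}\}.
\]
Indeed, $H^4$ regularity for $L^2$ data holds at a corner between two clamped sides when the angle is less than $126^\circ$ \cite{BR}. At the other corners it follows by odd reflection across the hinged sides.

\begin{definition}
A corner is \emph{singular} if both sides that meet there are clamped. A \emph{diagonal} is a billiard trajectory in $\overline\Omega$ that runs from a corner to a corner and is not a side. It is \emph{singular} if at least one of its endpoints is. For an open set $\omega\subset\Omega$, we denote by $Z(\omega)$ the union of the singular diagonals that do not meet $\omega$.
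\end{definition}

We shall use the torus $\T$ and its lattice of frequencies $\Lambda$,
\[
\T=\R^2/(2a_1\Z\times2a_2\Z),\qquad \Lambda=\tfrac{\pi}{a_1}\Z\times\tfrac{\pi}{a_2}\Z .
\]
The quotient of $\T$ by the two coordinate reflections is $\overline\Omega$. We write $\tilde\omega$ for the preimage of $\omega$. Each corner has a single preimage, which we also call a corner.

An oblique closed geodesic through a corner contains exactly one other corner, half a period away. Each of its two halves projects onto the same diagonal, and all diagonals arise in this way. A closed geodesic has an equation $v\cdot x=y \pmod{2\pi}$ with $v\in\Lambda$ primitive, so it meets every disc of radius larger than $\pi/|v|$. Hence \emph{$Z(\omega)$ consists of finitely many diagonals whenever $\omega\neq\emptyset$}.

\subsection{Observability, controllability and stabilization}

\begin{theorem}\label{th:obs}
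Let $\omega\subset\Omega$ be a nonempty open set that meets every singular diagonal. Then \eqref{eq:obs} holds for every $T>0$.
\end{theorem}

By the two classical implications recalled after \eqref{eq:obs}, we obtain the following.

\begin{corollary}
Let $\omega$ be as in Theorem~\ref{th:obs}.
\begin{enumerate}
\item For every $T>0$, any two states in $\mathcal V\times L^2(\Omega)$ are joined in time $T$ by a solution of $\partial_t^2w+Aw=\mathbf 1_\omega g$ with $g\in L^2((0,T)\times\Omega)$.
\item Let $b\in L^\infty(\Omega)$ be nonnegative and bounded below by a positive constant on $\omega$. Then there are $C,c>0$ such that all solutions of $\partial_t^2w+Aw+b\,\partial_tw=0$ satisfy $E(w)(t)\le Ce^{-ct}E(w)(0)$ for $t\geq0$.
\end{enumerate}
\end{corollary}

These results apply in the following situations.
\begin{itemize}
\item The set $\omega$ is a strip $(s,s')\times(0,a_2)$, however thin, and the boundary conditions are arbitrary. Indeed, $x_1$ takes every value in $[0,a_1]$ along a diagonal.
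\item No two clamped sides are adjacent, and $\omega$ is any nonempty open set.
\item The plate is the fully clamped unit square, and $\omega$ is a disc of radius larger than $1/(2\sqrt5)$ about its centre. Indeed, a diagonal of slope $q/p$ in lowest terms passes through the centre if $pq$ is odd, and at distance $1/(2\sqrt{p^2+q^2})$ from it otherwise.
\item The set $\omega$ consists of any nonempty open set $\omega_0$ and one arbitrarily small disc on each diagonal of $Z(\omega_0)$. Thus the fully clamped plate has control regions of arbitrarily small area that stay away from the boundary.
\end{itemize}

\subsection{Arbitrary observation regions}

A \emph{quantum limit} is a weak limit on $\overline\Omega$ of measures $|u_j|^2dx$, where the $u_j$ are normalized eigenfunctions of $A$ with eigenvalues tending to infinity.

\begin{theorem}\label{th:QL}
Every quantum limit either has support $\overline\Omega$, or is carried by finitely many singular diagonals.
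\end{theorem}

Both theorems follow from the next statement.

\begin{proposition}\label{prop:main}
Let $\omega\subset\Omega$ be open and nonempty, and let $T>0$. Let $\lambda\to\infty$ along a sequence, and let $u_\lambda$ be unit vectors in the spectral subspaces of $L$ for the intervals $[\lambda^2-\log\lambda,\lambda^2+\log\lambda]$. Suppose that
\[
\int_0^T\|e^{itL}u_\lambda\|^2_{L^2(\omega)}\,dt\to0 .
\]
Then every weak limit on $\overline\Omega$ of the measures $\big(\int_0^T|e^{itL}u_\lambda|^2dt\big)\,dx$ is carried by $Z(\omega)$.
\end{proposition}

To prove it, we test the plate equation against products of one-dimensional profiles, each made of a shifted sine and a boundary layer. These profiles come from Bolotin's formal edge effect method \cite{Bol}. Their products satisfy the boundary conditions exactly, and the term that prevents separation of variables lives at the singular corners. This turns the plate equation into a Schr\"odinger equation on $\T$ with sources at those corners (Proposition~\ref{prop:trans}).

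We then split a semiclassical measure according to rational directions, and reduce each piece to one dimension, following \cite{Mac,AM,BZ12}. The sides of $\Omega$ also join corners, and they are not observed. They are treated by a quantitative bound on the sources (Lemma~\ref{lem:corner}). For comparison, the control of Laplace eigenfunctions in polygons in \cite{HHM} uses a neighbourhood of all the vertices.

\subsection{What remains open}

\begin{enumerate}
\item We do not know whether the hypothesis of Theorem~\ref{th:obs} is necessary when there are singular corners. A point source in one dimension admits the profiles $e^{-\kappa|y|}$ with $\kappa$ large, so the transplanted equation alone does not rule out concentration on a singular diagonal. We have not shown that such concentration occurs for the plate.
\item Our test functions do not satisfy free boundary conditions, and plates with free sides are not treated here.
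\end{enumerate}

\part{From spectral windows to observability}

\section{Proof of Theorems~\ref{th:obs} and~\ref{th:QL} assuming Proposition~\ref{prop:main}}

\begin{proof}[Proof of Theorem~\ref{th:QL}]
If a quantum limit does not have full support, choose a disc $\omega\subset\Omega$ whose closure misses the support. Then $\|u_j\|_{L^2(\omega)}\to0$. By Proposition~\ref{prop:main}, the limit is carried by $Z(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:obs}]
Here $Z(\omega)=\emptyset$, whereas the limits in Proposition~\ref{prop:main} have mass $T$. So for each $T>0$ there is $c>0$ such that
\begin{equation}\label{eq:window}
\int_0^T\|e^{itL}u\|^2_{L^2(\omega)}dt\ge c\|u\|^2
\end{equation}
whenever $\lambda$ is large and $u$ has $L$-spectrum in $[\lambda^2-\log\lambda,\lambda^2+\log\lambda]$. By complex conjugation, the same holds for $e^{-itL}$.

Set $u_\pm=\frac12(w_1\pm iLw_0)$. Then $\partial_tw=e^{itL}u_++e^{-itL}u_-$ and $E(w)=\|u_+\|^2+\|u_-\|^2$. On $L^2(\Omega)^2$, define $\bL=\operatorname{diag}(L,-L)$ and $B(u_+,u_-)=\mathbf 1_\omega(u_++u_-)$. Let $\theta\in C_c^\infty((0,T);[0,1])$ be equal to $1$ on some interval, and put
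\[
G=\int\theta(t)\,e^{-it\bL}B^*Be^{it\bL}\,dt .
\]
Since $\theta$ is smooth, $\|e^{-is\bL}Ge^{is\bL}-G\|\le C|s|$.

Take a real $f\in C_c^\infty((-1,1))$ with $\int f^2=1$, and set $f_\tau=K^{-1/2}f((\bL-\tau)/K)$. Plancherel's formula, applied to matrix elements in an eigenbasis, gives
\[
\int f_\tau^2\,d\tau=\mathrm{Id},\qquad
\int f_\tau Gf_\tau\,d\tau=\frac1{2\pi}\int|\hat f(s)|^2e^{-is\bL/K}Ge^{is\bL/K}ds=G+O(K^{-1}).
\]
By \eqref{eq:window}, used on the interval where $\theta=1$, we have $f_\tau Gf_\tau\ge cf_\tau^2$ for $|\tau|\ge\tau_0(K)$, with $c>0$ independent of $K$. Fixing $K$ large, we get $\langle G\mathbf u,\mathbf u\rangle\ge\frac c2\|\mathbf u\|^2$ for all $\mathbf u$ in the spectral subspace $\{|\bL|\ge\tau_0(K)+K\}$.

We conclude with \cite[Proposition 6.4.4]{TW}. Consider a unitary group whose generator has compact resolvent, with a bounded observation operator $B$. That proposition states that observability in time $T$ on the orthogonal complement of finitely many eigenspaces implies observability in every time $T'>T$, provided that $B$ annihilates no eigenvector. This proviso holds here because eigenfunctions of $A$ are real analytic in $\Omega$. As $T>0$ is arbitrary, the theorem follows.
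\end{proof}

\part{Transplanting the plate to a torus}

In this part $\lambda$ is large, and $\cH_\lambda$ is the spectral subspace of $L$ for $[\lambda^2-\lambda,\lambda^2+\lambda]$. Implicit constants do not depend on $\lambda$. We write $D=-i\partial$ and $\widehat U(n)=\int_\T Ue^{-in\cdot x}dx$ for $n\in\Lambda$. For a function $u$ on $\Omega$, we denote by $\tilde u$ its extension to $\T$ that is odd in each variable.

\section{A priori estimates}

Throughout this section, $u\in\cH_\lambda$ is a unit vector and $f=(A-\lambda^4)u$. Then
\begin{equation}\label{eq:basic}
\|f\|\lesssim\lambda^3,\qquad\|u\|_{H^2}\lesssim\lambda^2,\qquad\|\nabla u\|\lesssim\lambda .
\end{equation}
We need three lemmata. The first is a Rellich estimate, and the other two follow from it.

\begin{lemma}\label{lem:rellich}
We have $\|\Delta u\|_{L^2(\partial\Omega)}\lesssim\lambda^2$.
\end{lemma}

\begin{lemma}\label{lem:nonconc}
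The following bounds hold.
\begin{enumerate}
\item For $R\ge1$, $\ \sum_{||n|-\lambda|>R}|\widehat{\tilde u}(n)|^2\lesssim R^{-1}$.
\item The integral of $|u|^2$ over $\{\dist(x,\partial\Omega)\le\lambda^{-3/4}\}$ is $O(\lambda^{-1/8})$.
\item For $\lambda^{-1}\le r\le1$, the integral of $|\tilde u|^2$ over any disc of radius $r$ is $O(r^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:corner}
Let $g(x)=g_1(x_1)g_2(x_2)$, where $|g_i(x_i)|\le e^{-\lambda\dist(x_i,\{0,a_i\})/2}$. Then $\big|\int_\Omega ug\big|\lesssim\lambda^{-3/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rellich}]
We may assume that $u$ is real. By symmetry it suffices to treat the side $x_1=a_1$, assumed clamped. The function $m=x_1\partial_1u$ vanishes on $\partial\Omega$. The product $\Delta u\,\partial_\nu m$ equals $a_1|\Delta u|^2$ on that side and vanishes on the other three. We multiply $\Delta^2u=\lambda^4u+f$ by $m$ and use $\Delta m=x_1\partial_1\Delta u+2\partial_1^2u$. This gives
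\[
\frac{a_1}2\int_{x_1=a_1}|\Delta u|^2
=2\int_\Omega\Delta u\,\partial_1^2u-\frac12\|\Delta u\|^2+\frac{\lambda^4}2-\int_\Omega fm ,
\]
which is $O(\lambda^4)$ by \eqref{eq:basic}.
\end{proof}

For the other two lemmata we use Green's formula. If $W\in H^4(\Omega)$ and $W=\Delta W=0$ on $\partial\Omega$, then
\begin{equation}\label{eq:green}
\int_\Omega u\,\Delta^2W=\int_\Omega W\Delta^2u+\int_{\partial\Omega}\Delta u\,\partial_\nu W .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:nonconc}]
Take $W=\sin(n_1x_1)\sin(n_2x_2)$ in \eqref{eq:green}. Lemma~\ref{lem:rellich} gives
\[
\big||n|^4-\lambda^4\big|\,|\widehat{\tilde u}(n)|\le|\widehat{\tilde f}(n)|+|n_1|M_1(n_2)+|n_2|M_2(n_1),
\qquad\|M_i\|_{\ell^2}\lesssim\lambda^2 .
\]
On the set $||n|-\lambda|>R$ we have $||n|^4-\lambda^4|\ge R\lambda^3$, so $f$ contributes $O(R^{-2})$ to the sum in Item 1. By symmetry, it remains to show that for each $n_2$,
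\[
\sum_{n_1:\ ||n|-\lambda|>R}\frac{n_1^2}{(|n|^2-\lambda^2)^2}\lesssim\frac1R .
\]
If $|n_2|\le\lambda$, put $\xi=(\lambda^2-n_2^2)^{1/2}$. The summand is at most $(|n_1|-\xi)^{-2}$, and $||n_1|-\xi|\ge||n|-\lambda|>R$. If $|n_2|>\lambda$, the summand is at most $\max(|n_1|,R)^{-2}$. In both cases the sum is $O(1/R)$, which proves Item 1.

Suppose that a function $U$ on $\T$ has at most $N$ frequencies on each line $n_2=\mathrm{const}$. By the Cauchy--Schwarz inequality,
\[
\sup_{x_1}\int|U(x_1,x_2)|^2dx_2\lesssim N\|U\|^2 ,
\]
and likewise with the variables exchanged. We apply this to the part of $\tilde u$ with frequencies in the annulus $||n|-\lambda|\le R$, where $1\le R\le\lambda^{1/2}$. For the whole annulus, $N\lesssim(R\lambda)^{1/2}$. The choice $R=\lambda^{1/4}$ then bounds the integral in Item 2 by $C(\lambda^{-1/4}+\lambda^{-3/4}\lambda^{5/8})$.

For the part of the annulus where $|n_1|\ge|n_2|$ we have $N\lesssim R$, and the other part is symmetric. So the integral in Item 3 is $O(R^{-1}+Rr)$, and we take $R=r^{-1/2}$.
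\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
Let $z=\lambda+i$, let $\Delta_D$ be the Dirichlet Laplacian, and put $W=(\Delta_D^2-z^4)^{-1}g$. Since $\|(\Delta^2-z^4)u\|\lesssim\lambda^3$, Formula \eqref{eq:green} and Lemma~\ref{lem:rellich} give
\begin{equation}\label{eq:dual}
\Big|\int_\Omega ug\Big|\lesssim\lambda^3\|W\|_{L^2(\Omega)}+\lambda^2\|\partial_\nu W\|_{L^2(\partial\Omega)} .
\end{equation}
We have $||n|^4-z^4|\gtrsim(1+||n|-\lambda|)(|n|+\lambda)^3$, and an annulus $r\le|n|\le r+1$ contains $O(1+r)$ points of $\Lambda$. Hence
\[
\|W\|\lesssim\|g\|_{L^1}\Big(\sum_n||n|^4-z^4|^{-2}\Big)^{1/2}\lesssim\lambda^{-2}\lambda^{-5/2}.
\]

For the boundary term, write
\[
W=\frac1{2z^2}\big((-\Delta_D-z^2)^{-1}-(-\Delta_D+z^2)^{-1}\big)g ,
\]
and expand $g_2$ in a sine series. Each mode leads to a problem $-w''+p^2w=g_1$ with $w(0)=w(a_1)=0$, where $p^2=n_2^2\mp z^2$. For $\operatorname{Re}q>0$ one has $\operatorname{Re}\sqrt{n_2^2+q^2}\ge\operatorname{Re}q$. Taking $q=-iz$ or $q=z$, we see that $\operatorname{Re}p\ge1$. Therefore
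\[
|w'(0)|=\Big|\int_0^{a_1}\frac{\sinh p(a_1-s)}{\sinh pa_1}\,g_1(s)\,ds\Big|\lesssim\|g_1\|_{L^1},
\]
uniformly in $n_2$. On the side $x_1=0$ this yields $\|\partial_\nu W\|_{L^2}\lesssim\lambda^{-2}\|g_1\|_{L^1}\|g_2\|_{L^2}\lesssim\lambda^{-7/2}$. The other sides are treated in the same way. Both terms in \eqref{eq:dual} are thus $O(\lambda^{-3/2})$.
\end{proof}

\section{The transplanted equation}

\begin{proposition}\label{prop:trans}
For large $\lambda$ there are linear maps $\cT,\cS$ from $\cH_\lambda$ to the trigonometric polynomials on $\T$ with frequencies in $\{|n|\le6\lambda/5\}$, and a real symbol
\[
d(n)=|n|^2-\lambda^2+\lambda\,h(n/\lambda),
\]
where $h=h_\lambda$ stays in a bounded subset of $C_c^\infty(\R^2)$, with the following properties for all $u\in\cH_\lambda$.
\begin{enumerate}
\item For $\varphi\in C^\infty(\T)$, $\ \int\varphi|\cT u|^2=\int\varphi|\tilde u|^2+O(\lambda^{-1/16})\|u\|^2$.
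\item $\|d(D)\cT u-\cT(L-\lambda^2)u-\cS u\|\lesssim\lambda^{-1/16}\big(\|u\|+\|(L-\lambda^2)u\|\big)$.
\item For $\psi\in C^\infty(\R^2)$, $\ \psi(D/\lambda)\cS u=O(\lambda^{-\infty})\|u\|$ uniformly on each closed set containing no singular corner.
\item $|\widehat{\cS u}(n)|\lesssim\lambda^{-3/2}|n_1|\,|n_2|\,\|u\|$.
\end{enumerate}
\end{proposition}

We first construct the maps, and then check these properties.

\subsection{Construction of $\cT$ and $\cS$}

Fix $i\in\{1,2\}$. Let $\epsilon_i=1$ if the side $x_i=0$ is clamped, and $\epsilon_i=0$ otherwise. Define $\epsilon_i'$ in the same way for the side $x_i=a_i$. For $|\zeta_i|\le5/4$, let $\vartheta_i(\zeta_i)$ be the solution in $[-6/5,6/5]$ of
\[
\sqrt2\sin\vartheta_i=\zeta_i+\frac{\epsilon_i+\epsilon_i'}{a_i\lambda}\,\vartheta_i .
\]
Since $\sqrt2\sin(6/5)>5/4$ and $\sqrt2\cos(6/5)>1/2$, this solution exists and is unique for large $\lambda$. It is odd and smooth in $\zeta_i$, with derivatives bounded uniformly in $\lambda$.

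For $n\in\Lambda$ with $|n|\le5\lambda/4$, we evaluate $\vartheta_i$ at $n_i/\lambda$ and set
\[
\xi_i=\sqrt2\,\lambda\sin\vartheta_i=n_i+\frac{\epsilon_i+\epsilon_i'}{a_i}\vartheta_i,
\qquad\kappa_i=\sqrt2\,\lambda\cos\vartheta_i\ge\frac\lambda2 .
\]
Let $\chi\in C^\infty(\R;[0,1])$ be equal to $1$ near $0$ and vanish beyond $\min(a_1,a_2)/2$. On $[0,a_i]$ we define $X_i=s_i+e_i$, where
\begin{align*}
s_i(x_i)&=\sin(\xi_ix_i-\epsilon_i\vartheta_i),\\
e_i(x_i)&=\sin\vartheta_i\,\Big(\epsilon_i\chi(x_i)e^{-\kappa_ix_i}-\epsilon_i'\cos(n_ia_i)\,\chi(a_i-x_i)e^{-\kappa_i(a_i-x_i)}\Big).
\end{align*}
The phase of $s_i$ at $a_i$ is $n_ia_i+\epsilon_i'\vartheta_i$, with $n_ia_i\in\pi\Z$. Moreover $\xi_i\cos\vartheta_i=\kappa_i\sin\vartheta_i$. It follows that $X_i=X_i'=0$ at a clamped end, and $X_i=X_i''=0$ at a hinged end. Hence $X_1X_2\in D(A)$.

Put $d=\xi_1^2+\xi_2^2-\lambda^2$. After a cutoff in $h$ outside $\{|\zeta|\le6/5\}$, this symbol has the form required in the proposition. We have $s_i''=-\xi_i^2s_i$, and $e_i''=(2\lambda^2-\xi_i^2)e_i$ up to an error that is $O(\lambda^{-\infty})$ with all derivatives. Up to such errors,
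\begin{gather*}
\Delta(s_1s_2)=-(\lambda^2+d)s_1s_2,\qquad\Delta(e_1e_2)=(3\lambda^2-d)e_1e_2,\\
\Delta(e_1s_2+s_1e_2)=(\lambda^2-d)(e_1s_2+s_1e_2).
\end{gather*}
For $u\in\cH_\lambda$, define
\[
I_0(n)=\int_\Omega u\,s_1s_2,\qquad I_1(n)=\int_\Omega u\,(e_1s_2+s_1e_2),\qquad I_2(n)=\int_\Omega u\,e_1e_2 .
\]
Since $A$ is selfadjoint, we obtain the identity on which the proof rests:
\begin{multline}\label{eq:key}
\int_\Omega X_1X_2\,(A-\lambda^4)u
=d\,\big((2\lambda^2+d)I_0-(2\lambda^2-d)I_1\big)\\
+(2\lambda^2-d)(4\lambda^2-d)I_2+O(\lambda^{-\infty})\|u\| .
\end{multline}

Let $\varrho\in C_c^\infty(\{|\zeta|<6/5\})$ be real and equal to $1$ for $|\zeta|\le11/10$. We define $\cT$ and $\cS$ by
\begin{align*}
\widehat{\cT u}(n)&=-4\varrho(n/\lambda)\Big(\big(1+\tfrac d{2\lambda^2}\big)I_0-\big(1-\tfrac d{2\lambda^2}\big)I_1\Big),\\
\widehat{\cS u}(n)&=2\lambda^{-2}\varrho(n/\lambda)\,(2\lambda^2-d)(4\lambda^2-d)\,I_2 .
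\end{align*}

\subsection{Proof of Proposition~\ref{prop:trans}}

Let $\|u\|=1$. If $G$ is supported in a fixed ball, then
\begin{equation}\label{eq:comm}
\|[G(D/\lambda),\varphi]\|_{L^2\to L^2}\lesssim\lambda^{-1}\|G\|_{C^4}\|\nabla\varphi\|_{L^\infty},
\end{equation}
as one sees by writing $G(D/\lambda)$ as an integral of translations.

\medskip\noindent\emph{The main term.}
Let $\cT_0u$ be the function with Fourier coefficients $-4\varrho(n/\lambda)I_0(n)$. We have $s_i=\sin(n_ix_i+\vartheta_i\sigma_i(x_i))$, where
\[
\sigma_i(x_i)=(\epsilon_i+\epsilon_i')x_i/a_i-\epsilon_i\in[-1,1].
\]
Extend $\sigma_i$ from $(0,a_i)$ to an odd $2a_i$-periodic function. By parity,
\[
-4I_0(n)=\int_\T\tilde u\,e^{-in\cdot x}e^{-i\vartheta(n/\lambda)\cdot\sigma(x)}dx,
\quad\text{so that}\quad
\cT_0u=\sum_{m\in\N^2}\frac{(-i)^{|m|}}{m!}(\varrho\vartheta^m)(D/\lambda)\,\sigma^m\tilde u .
\]
Modify $\sigma_i$ within distance $\lambda^{-3/4}$ of $\{0,a_i\}$ so that it has Lipschitz constant $O(\lambda^{3/4})$ and still takes values in $[-1,1]$. Let $W$ be the operator on $L^2(\T)$ given by the same series with the modified $\sigma$. It is uniformly bounded, and $\cT_0u=W\tilde u+O(\lambda^{-1/16})$ by Lemma~\ref{lem:nonconc}(2).

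We now commute factors using \eqref{eq:comm}. Since $\|\varrho\vartheta^m\|_{C^4}\le C^{1+|m|}$, the errors are summable. As $|e^{-i\vartheta\cdot\sigma}|=1$, we find
\[
W^*\varphi W=\varphi\,\varrho^2(D/\lambda)+O(\lambda^{-1/4}),\qquad[G(D/\lambda),W]=O(\lambda^{-1/4}),
\]
for smooth $\varphi$ and for $G$ in a bounded subset of $C_c^\infty$. By Lemma~\ref{lem:nonconc}(1), $\varrho^2(D/\lambda)\tilde u=\tilde u+O(\lambda^{-1/2})$. So Item 1 holds for $\cT_0$.

Next, let $G(\zeta)$ be $\lambda^{-2}d(\lambda\zeta)$ times a cutoff equal to $1$ on $\supp\varrho$. Then $G$ is bounded and $|G(n/\lambda)|\lesssim(1+||n|-\lambda|)/\lambda$. Lemma~\ref{lem:nonconc}(1) with $R=\lambda^{1/4}$ gives $\|G(D/\lambda)\tilde u\|\lesssim\lambda^{-1/8}$. Hence
\begin{equation}\label{eq:dT0}
\|\lambda^{-2}d(D)\cT_0u\|\lesssim\lambda^{-1/16}.
\end{equation}

\medskip\noindent\emph{The boundary layers.}
The same power series in one variable shows that $\sum_{n_2}|\int gs_2|^2\lesssim\|g\|^2$ for $g\in L^2(0,a_2)$. This bound also holds with $e_2$ in place of $s_2$, because there are $O(\lambda)$ values of $n_2$ and $\|e_2\|^2\lesssim\lambda^{-1}$. Using the Cauchy--Schwarz inequality in $x_1$, we get
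\[
\sum_n\Big|\int_\Omega ue_1s_2\Big|^2+\sum_n|I_2(n)|^2
\lesssim\sum_{n_1}\int\Big|\int ue_1\,dx_1\Big|^2dx_2
\lesssim\int_\Omega e^{-\lambda\dist(x,\partial\Omega)/2}|u|^2 .
\]
By symmetry and Lemma~\ref{lem:nonconc}(2),
\begin{equation}\label{eq:layers}
\|I_1\|_{\ell^2}+\|I_2\|_{\ell^2}\lesssim\lambda^{-1/16}.
\end{equation}
Together with \eqref{eq:dT0}, this gives $\cT=\cT_0+O(\lambda^{-1/16})$ on $\cH_\lambda$, and Item 1 follows.

\medskip\noindent\emph{The equation.}
For $g\in\cH_\lambda$, let $\cT_1g$ have Fourier coefficients $-4\varrho(n/\lambda)\int_\Omega gX_1X_2$. By \eqref{eq:layers}, $\cT_1=\cT+O(\lambda^{-1/16})$ on $\cH_\lambda$. Multiplying \eqref{eq:key} by $-2\lambda^{-2}\varrho(n/\lambda)$ gives
\[
d(D)\cT u=\cT_1\frac{(A-\lambda^4)u}{2\lambda^2}+\cS u+O(\lambda^{-\infty}).
\]
On $\cH_\lambda$ we have $(A-\lambda^4)/(2\lambda^2)=(1+O(\lambda^{-1}))(L-\lambda^2)$. This proves Item 2.

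\medskip\noindent\emph{The sources.}
The product $e_1e_2$ has one term for each singular corner $c$. Since $\cos(n_ia_i)=e^{-in_ia_i}$, we can write
\[
\widehat{\cS u}(n)=\sum_ce^{-in\cdot c}\,m_c(n/\lambda).
\]
The functions $m_c$ are supported in $\supp\varrho$, and each of their derivatives is $O(\lambda^2)$. Indeed, all derivatives of $e^{-\kappa_is}$ with respect to $\zeta_i=n_i/\lambda$ are bounded uniformly in $s\ge0$ and $\lambda$. Item 3 now follows from Poisson summation.

Finally, $|\sin\vartheta_i|\lesssim|n_i|/\lambda$ because $\vartheta_i$ is odd. Lemma~\ref{lem:corner} gives $|I_2(n)|\lesssim\lambda^{-7/2}|n_1||n_2|$, and Item 4 follows since $|d|\lesssim\lambda^2$. \qed

\part{Proof of Proposition~\ref{prop:main}}

Let $u_\lambda$ be as in Proposition~\ref{prop:main}. We set
\[
u(t)=e^{it(L-\lambda^2)}u_\lambda,\qquad U(t)=\cT u(t).
\]
Then $D_tu(t)\in\cH_\lambda$ and $\|D_tu(t)\|\le\log\lambda$. By Proposition~\ref{prop:trans}, $U(t)$ is bounded in $L^2(\T)$, and
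\begin{equation}\label{eq:U}
(d(D)-D_t)U=\cS u+o_{L^2}(1),\quad\text{uniformly in }t .
\end{equation}

\section{The semiclassical measure and the irrational directions}

After passing to a subsequence, there is a finite nonnegative measure $\mu$ on $\T\times\R^2$ such that
\[
\int_0^T\langle\varphi\,\psi(D/\lambda)U,U\rangle\,dt\to\int\varphi(x)\psi(\zeta)\,d\mu
\]
for all $\varphi\in C^\infty(\T)$ and $\psi\in C_c^\infty(\R^2)$; see \cite[Chapter 5]{Zw}. The frequencies of $U$ are $O(\lambda)$. So by Proposition~\ref{prop:trans}(1), the projection of $\mu$ on $\T$ is the weak limit of $(\int_0^T|\tilde u|^2dt)\,dx$. We must prove that this projection is carried by the preimage of $Z(\omega)$.

\begin{lemma}\label{lem:mu}
The measure $\mu$ has the following properties.
\begin{enumerate}
\item It is carried by $\{|\zeta|=1\}$, and has no mass above $\tilde\omega$ or above the corners.
\item If the segment from $x$ to $x+s\zeta$ contains no singular corner and ends in $\tilde\omega$, then $(x,\zeta)\notin\supp\mu$.
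\item It is carried by the countably many sets $\T\times\{e\}$, where $e$ is the unit direction of a closed geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:trans}(4) gives $\|\cS u\|\lesssim\lambda^{3/2}$. So $\lambda^{-2}d(D)U\to0$ by \eqref{eq:U}, and $(|\zeta|^2-1)\mu=0$. There is no mass above $\tilde\omega$ by hypothesis, and none above a point by Lemma~\ref{lem:nonconc}(3).

Let $B=\varphi\,\psi(D/\lambda)$, where $\varphi$ vanishes near the singular corners. By Proposition~\ref{prop:trans}(3), both $B\cS u$ and $B^*\cS u$ are $O(\lambda^{-\infty})$. We differentiate $\langle BU,U\rangle$ using \eqref{eq:U}, and integrate over $(0,T)$. This gives
\[
\int_0^T\langle[d(D),B]U,U\rangle\,dt=O(1).
\]
By \eqref{eq:comm}, $[d(D),B]=-2i\nabla\varphi\cdot D\,\psi(D/\lambda)+O(1)$. Dividing by $\lambda$, we get $\zeta\cdot\partial_x\mu=0$ away from the singular corners. Item 2 follows.

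A geodesic that is not closed passes through a corner at most once, since twice the difference of two corners is a period. If $x$ is not a corner, one of the two half-geodesics from $x$ in such a direction therefore avoids all corners. It is dense, so it meets $\tilde\omega$. Item 3 now follows from Items 1 and 2.
\end{proof}

\section{An estimate in one space dimension}

The next lemma requires no boundary condition, so we can use it between two sources. Its proof is a propagation of compactness argument of the kind used in \cite{DGL}.

\begin{lemma}\label{lem:1d}
Let $I\subset J$ be nonempty bounded open intervals, let $Q\subset(0,T)\times J$ be compact, and let $\alpha,M>0$. For every $\eps>0$ there is $C_\eps$ such that
\[
\|g\|_{L^2(Q)}\le\eps\|g\|_{L^2((0,T)\times J)}+C_\eps\|Pg\|_{L^2(0,T;H^{-1}(J))}+C_\eps\|g\|_{L^2((0,T)\times I)}
\]
for all $g\in C^\infty([0,T]\times\overline J)$ and all operators $P=D_t-\alpha D_y^2-\gamma D_y-\gamma_0$ with $\gamma\in[-M,M]$ and $\gamma_0\in\R$.
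\end{lemma}

\begin{proof}
Multiplying $g$ by $e^{i\gamma y/(2\alpha)}$ and by a phase in $t$, we reduce to $\gamma=\gamma_0=0$. If the estimate fails, there are unit vectors $g_k\in L^2((0,T)\times J)$ with $\|g_k\|_{L^2(Q)}\ge\eps$, such that $Pg_k\to0$ in $L^2H^{-1}$ and $g_k\to0$ in $L^2((0,T)\times I)$.

A weak limit $g$ solves $Pg=0$ and vanishes on $(0,T)\times I$. The only characteristic lines of $P$ are the lines $t=\mathrm{const}$, so $g=0$ by Holmgren's theorem \cite[Theorem 8.6.8]{Hor}. Moreover, $\partial_tg_k$ is bounded in $L^2H^{-2}$. By the Aubin--Lions lemma,
\begin{equation}\label{eq:weak}
\varphi g_k\to0\quad\text{in }L^2(0,T;H^{-1}(\R)),\quad\text{for all }\varphi\in C_c^\infty(J).
\end{equation}

Take real functions $\theta\in C_c^\infty((0,T))$ and $\psi,\varphi\in C_c^\infty(J)$, with $\varphi=1$ near $\supp\psi$. Put $v_k=\theta\varphi g_k$ and $B=\psi(y)D_y(1+D_y^2)^{-1}$. Then
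\begin{gather*}
\langle[P,B]v_k,v_k\rangle=\langle Bv_k,Pv_k\rangle-\langle Pv_k,B^*v_k\rangle,\\
Pv_k=\theta\varphi Pg_k+(D_t\theta)\varphi g_k+\theta[P,\varphi]g_k .
\end{gather*}
The first two terms of $Pv_k$ tend to $0$ in $L^2H^{-1}$, while $Bv_k$ and $B^*v_k$ are bounded in $L^2H^1$. The third term has support disjoint from that of $Bv_k$. Its pairing with $B^*v_k$ tends to $0$ by \eqref{eq:weak}, because $[P,\varphi]^*B^*$ is smoothing in $y$. Hence $\langle[P,B]v_k,v_k\rangle\to0$.

Now $[P,B]=2i\alpha\psi'$ modulo an operator of order $-1$. Using \eqref{eq:weak} again, we find
\[
\iint\theta^2\psi'\,|g_k|^2\,dy\,dt\to0 .
\]
Given $\rho\in C_c^\infty(J)$ real, we can choose $\psi$ so that $\psi'-\rho$ is supported in $I$. Thus $\iint\theta^2\rho|g_k|^2\to0$ for all $\theta$ and $\rho$, which contradicts $\|g_k\|_{L^2(Q)}\ge\eps$.
\end{proof}

\section{The rational directions. End of the proof}

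Fix the unit direction $e$ of a closed geodesic, and let $\mu_e$ be the restriction of $\mu$ to $\T\times\{e\}$, seen as a measure on $\T$. Let $v\in\Lambda$ be primitive with $v\cdot e=0$. The geodesics of direction $e$ are the level sets of $y=v\cdot x\pmod{2\pi}$, and $y\in\pi\Z$ at every corner. We set
\[
Y_e=\begin{cases}\{v\cdot c:\ c\text{ a singular corner}\}+2\pi\Z&\text{if $e$ is oblique},\\
\emptyset&\text{if $e$ is parallel to a side}.\end{cases}
\]

\begin{lemma}\label{lem:rational}
The measure $\mu_e$ is carried by $\{x:\ v\cdot x\in Y_e\}$.
\end{lemma}

This lemma finishes the proof of Proposition~\ref{prop:main}. Indeed, together with Lemma~\ref{lem:mu}(3), it shows that $\mu$ is carried by oblique closed geodesics through singular corners. Consider such a geodesic, and suppose that the corresponding diagonal meets $\omega$. Then both of its open halves meet $\tilde\omega$. They carry no mass by Lemma~\ref{lem:mu}(2), and their endpoints carry none by Lemma~\ref{lem:mu}(1). The remaining geodesics project into $Z(\omega)$.

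\begin{proof}[Proof of Lemma~\ref{lem:rational}]
Let $J'$ be a bounded open interval whose closure misses $Y_e$. We show that $\mu_e(\{v\cdot x\in J'\})=0$.

\medskip\noindent\emph{Choice of the intervals.}
The component of $\R\setminus Y_e$ containing $J'$ contains an interval $(k\pi,(k+1)\pi)$. The set of values of $v\cdot x$ on $\tilde\omega$ is open, nonempty, $2\pi$-periodic and symmetric about $0$, so it meets that interval. Choose an open interval $I$ with closure in the intersection. The geodesics $v\cdot x=y$ with $y\in\overline I$ meet $\tilde\omega$ and contain no corner. By Lemma~\ref{lem:mu}(2),
\begin{equation}\label{eq:I}
\mu_e(\{v\cdot x\in\overline I\})=0 .
\end{equation}
Finally, choose a bounded open interval $J\supset\overline{J'}\cup\overline I$ whose closure misses $Y_e$. For small $\tau>0$, put $Q=[\tau,T-\tau]\times\overline{J'}$.

\medskip\noindent\emph{Reduction to one dimension.}
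Each $n\in\Lambda$ is uniquely of the form $n^0+lv$, with $l\in\Z$ and $0\le n^0\cdot v<|v|^2$. Accordingly, a function $V$ on $(0,T)\times\T$ decomposes as
\[
V(t,x)=\sum_{n^0}e^{in^0\cdot x}\,V_{n^0}(t,v\cdot x),
\]
where the $V_{n^0}$ are $2\pi$-periodic in $y$. The terms are orthogonal on each closed geodesic of direction $e$. We write $\|V\|$, $\|V\|_Q$ and $\|V\|_I$ for the $L^2$ norms of $V$ on $(0,T)\times\T$, on $\{(t,v\cdot x)\in Q\}$ and on $(0,T)\times\{v\cdot x\in I\}$. We also set
\[
\|V\|_-^2=\sum_{n^0}\|V_{n^0}\|^2_{L^2(0,T;H^{-1}(J))}.
\]
This quantity satisfies
\begin{equation}\label{eq:minus}
\|V\|_-^2\lesssim\int_0^T\!\!\int_{\{v\cdot x\in J\}}|V|^2
\qquad\text{and}\qquad
\|V\|_-^2\lesssim\int_0^T\sum_n\frac{|\widehat V(t,n)|^2}{1+l^2}\,dt .
\end{equation}

Fix $\delta\in(0,1/2)$, and suppose that the frequencies of $V$ lie in $\{|n-\lambda e|\le\delta\lambda\}$. On this set $|l|\lesssim\delta\lambda$ for large $\lambda$. Taylor's formula gives
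\[
d(n^0+lv)=d(n^0)+\gamma l+|v|^2l^2+r(l),\qquad|r(l)|\lesssim\frac{l^2}\lambda\lesssim\delta|l| ,
\]
where $\gamma=2n^0\cdot v+v\cdot\nabla h(n^0/\lambda)$ is bounded independently of $n^0$ and $\lambda$. We apply Lemma~\ref{lem:1d} to each $V_{n^0}$, treating $r(D_y)V_{n^0}$ as a source in $H^{-1}$, and sum the squares. This yields
\begin{equation}\label{eq:V}
\|V\|_Q\lesssim\eps\|V\|+C_\eps\big(\|(d(D)-D_t)V\|_-+\delta\|V\|+\|V\|_I\big),
\end{equation}
with constants independent of $\delta$ and $\lambda$.

Let $\psi_\delta\in C_c^\infty(\{|\zeta-e|<\delta\};[0,1])$ satisfy $\psi_\delta(e)=1$, and put $U_\delta=\psi_\delta(D/\lambda)U$. We claim that there is a function $V$, with frequencies in $\{|n-\lambda e|\le\delta\lambda\}$, such that as $\lambda\to\infty$,
\begin{equation}\label{eq:claim}
\|V-U_\delta\|+\|(d(D)-D_t)V\|_-\lesssim\delta^{1/2}+o(1).
\end{equation}

\medskip\noindent\emph{Oblique directions.}
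Here $\{v\cdot x\in\overline J\}$ contains no singular corner. So $V=U_\delta$ satisfies \eqref{eq:claim}, by \eqref{eq:U}, Proposition~\ref{prop:trans}(3) and the first bound in \eqref{eq:minus}.

\medskip\noindent\emph{Directions parallel to a side.}
Now the sources cannot be avoided, and we remove them with a corrector. By symmetry we may take $e=(\pm1,0)$ and $v=(0,\pi/a_2)$, so that $n_2=\pi l/a_2$. Proposition~\ref{prop:trans}(4) gives $|\widehat{\cS u}(n)|\lesssim\lambda^{-1/2}|l|$. Define $\Phi$ by $\widehat\Phi(t,n)=0$ for $l=0$, and
\[
\widehat\Phi(t,n)=\psi_\delta(n/\lambda)\,\frac{\widehat{\cS u(t)}(n)}{d(n)-i|l|}\qquad\text{for }l\neq0 .
\]
For fixed $l$, the numbers $d(n)$ with $|n-\lambda e|\le\delta\lambda$ are separated by at least $c\lambda$, since $\partial_{n_1}d=2n_1+O(1)$. As $|l|\lesssim\lambda$, it follows that
\[
\sum_{n_1}|\widehat\Phi(t,n)|^2\lesssim\frac1\lambda\sum_{n_1}\frac{\psi_\delta(n/\lambda)^2\,l^2}{d(n)^2+l^2}\lesssim\frac1\lambda .
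\]
There are $O(\delta\lambda)$ values of $l$, so $\|\Phi\|^2\lesssim\delta$. The same computation with $D_tu$ in place of $u$, together with \eqref{eq:minus}, gives $\|D_t\Phi\|_-^2\lesssim\lambda^{-1}(\log\lambda)^2$.

Take $V=U_\delta-\Phi$. Writing $|l|$ for the corresponding Fourier multiplier, we get from \eqref{eq:U}
\[
(d(D)-D_t)V=-i|l|\Phi+D_t\Phi+o_{L^2}(1).
\]
By \eqref{eq:minus}, $\||l|\Phi\|_-\lesssim\|\Phi\|\lesssim\delta^{1/2}$. This proves \eqref{eq:claim} in this case as well.

\medskip\noindent\emph{Passage to the limit.}
The measures $(\int_0^T|U_\delta|^2dt)\,dx$ converge weakly to the projection of $\psi_\delta^2\mu$, which dominates $\mu_e$. Since $U(t)$ is bounded in $L^2$, the times outside $[\tau,T-\tau]$ carry mass $O(\tau)$. Letting $\lambda\to\infty$ in \eqref{eq:V} and \eqref{eq:claim}, we obtain
\[
\mu_e(\{v\cdot x\in J'\})\lesssim\tau+\eps^2+(1+C_\eps^2)\Big(\delta+\int_{\{v\cdot x\in\overline I\}}\psi_\delta^2\,d\mu\Big).
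\]
As $\delta\to0$, the last integral tends to $\mu_e(\{v\cdot x\in\overline I\})$, which vanishes by \eqref{eq:I}. We then let $\eps\to0$, and finally $\tau\to0$. This gives $\mu_e(\{v\cdot x\in J'\})=0$.
\end{proof}

\small
\begin{thebibliography}{EIMO26}

\bibitem[Ala06]{Ala} F.~Alabau-Boussouira. Piecewise multiplier method and nonlinear integral inequalities for Petrowsky equation with nonlinear dissipation. \emph{J. Evol. Equ.} 6 (2006).

\bibitem[AM14]{AM} N.~Anantharaman and F.~Maci\`a. Semiclassical measures for the Schr\"odinger equation on the torus. \emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem[BR80]{BR} H.~Blum and R.~Rannacher. On the boundary value problem of the biharmonic operator on domains with angular corners. \emph{Math. Methods Appl. Sci.} 2 (1980).

\bibitem[Bol61]{Bol} V.~V.~Bolotin. An asymptotic method for the study of the problem of eigenvalues for rectangular regions. In \emph{Problems of Continuum Mechanics}, SIAM, 1961.

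\bibitem[BZ04]{BZ04} N.~Burq and M.~Zworski. Geometric control in the presence of a black box. \emph{J. Amer. Math. Soc.} 17 (2004).

\bibitem[BZ12]{BZ12} N.~Burq and M.~Zworski. Control for Schr\"odinger operators on tori. \emph{Math. Res. Lett.} 19 (2012).

\bibitem[DGL06]{DGL} B.~Dehman, P.~G\'erard and G.~Lebeau. Stabilization and control for the nonlinear Schr\"odinger equation on a compact surface. \emph{Math. Z.} 254 (2006).

\bibitem[EIMO26]{EIMO} S.~Ervedoza, A.~Imba, A.~Mercado and A.~Osses. Observability of wave and plate equations with rough coefficients and interfaces: a multiplier approach. arXiv:2608.00912.

\bibitem[Har89a]{Har} A.~Haraux. S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une plaque rectangulaire. \emph{J. Math. Pures Appl.} 68 (1989).

\bibitem[Har89b]{HarStab} A.~Haraux. Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps. \emph{Portugal. Math.} 46 (1989).

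\bibitem[HHM09]{HHM} A.~Hassell, L.~Hillairet and J.~Marzuola. Eigenfunction concentration for polygonal billiards. \emph{Comm. Partial Differential Equations} 34 (2009).

\bibitem[H\"or90]{Hor} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}, second edition. Springer, 1990.

\bibitem[Jaf90]{Jaf} S.~Jaffard. Contr\^ole interne exact des vibrations d'une plaque rectangulaire. \emph{Portugal. Math.} 47 (1990).

\bibitem[Kom92]{Kom} V.~Komornik. On the exact internal controllability of a Petrowsky system. \emph{J. Math. Pures Appl.} 71 (1992).

\bibitem[Leb92]{Leb} G.~Lebeau. Contr\^ole de l'\'equation de Schr\"odinger. \emph{J. Math. Pures Appl.} 71 (1992).

\bibitem[LRR20]{LRR} J.~Le Rousseau and L.~Robbiano. Spectral inequality and resolvent estimate for the bi-Laplace operator. \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem[LRZ21]{LRZ} J.~Le Rousseau and E.~W.-B.~Zongo. Stabilization of the damped plate equation under general boundary conditions. arXiv:2109.01521.

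\bibitem[Lio88]{Lions} J.-L.~Lions. \emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es}, Tome 1. Masson, 1988.

\bibitem[Loy26]{Loy} C.~Loyola. Stabilization and control of the semilinear hinged plate equation. arXiv:2511.17468, version of October 2026.

\bibitem[Mac10]{Mac} F.~Maci\`a. High-frequency propagation for the Schr\"odinger equation on the torus. \emph{J. Funct. Anal.} 258 (2010).

\bibitem[TW09]{TW} M.~Tucsnak and G.~Weiss. \emph{Observation and Control for Operator Semigroups}. Birkh\"auser, 2009.

\bibitem[Zwo12]{Zw} M.~Zworski. \emph{Semiclassical Analysis}. American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
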